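# The eight-derivative effective action of planar $\mathcal N=4$ SYM at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the effective action of planar $\mathcal N=4$ SYM, with $SU(N)$ broken to $SU(N-1)\times U(1)$, through eight derivatives and to all orders in the 't Hooft coupling. The $F^8$ term is the first one that non-renormalization theorems leave open. We express its coefficient through the integrated stress-tensor correlator, which is known from localization. The derivation uses the standard planar integrand and a new identity: two colliding loop momenta act on the integrand as a ten-dimensional Laplacian. At strong coupling the result tends to the D3-brane action in $AdS_5\times S^5$ and reproduces the $\zeta(3)$ term of the Veneziano amplitude. We also give in closed form the holomorphic sector computed at two loops in hep-th/0410128. On shell, self-duality holds through eight derivatives at every coupling and fails at ten.

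## 1 Introduction

Two forms of self-duality have been conjectured for the Coulomb-branch effective action of $\mathcal N=4$ super Yang-Mills (SYM) theory: (i) invariance under a superfield Legendre transformation [1]; (ii) invariance under $U(1)$ duality rotations [2]. See [3] for a later discussion. Both are motivated by the action $S_{\rm D3}$ of a probe D3-brane in $AdS_5\times S^5$.

For the $\mathcal N=2$ vector multiplet $W$ of the unbroken $U(1)$, the effective action has the form [4]

$$
g^2\Gamma=\tfrac12{\rm Re}\!\int\! d^8z\,W^2+\int\! d^{12}z\,\Big\{c\ln W\ln\bar W+{\rm Re}\big(\Lambda(\bar\Psi)\ln W\big)+\Upsilon(\Psi,\bar\Psi)\Big\}+\cdots ,
\tag{1.1}
$$

with $\bar\Psi=\bar W^{-2}D^4\ln W$. The coefficient $c=(N-1)g^2/(4\pi)^2$ is one-loop exact [5]. Kuzenko [6] found $\Lambda=c^2\bar\Psi$ at two loops. This is the value required by self-duality, and it matches the $F^6$ term of $S_{\rm D3}$. Chen, Huang and Wen [7] later showed that supersymmetry fixes all the terms $F_-^2F_+^{2q}$.

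The first term not fixed in this way is $F_+^4F_-^4$, whose relation to the D3-brane was discussed in [8]. It belongs to the same supersymmetric invariant as $D^4F^4$. That coupling is known at two loops and one instanton [9], and at three loops in the planar limit [10]. At finite coupling the low-energy coefficients of the planar amplitude have been bounded and modelled by Padé approximants [11]. Localization has recently given exact sum rules on the Coulomb branch [12], but these concern two-point functions.

In this paper we compute the eight-derivative terms to all planar orders. We use the coupling

$$
a=2c=\frac{\lambda}{16\pi^2},
$$

where $\lambda=2g^2N$ is the usual 't Hooft coupling. Let $\Gamma^{(1)}_8$ be the eight-derivative part of the one-loop action, with $F$ counted as one derivative. Our main result is that, through eight derivatives and up to local field redefinitions,

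$$
\Gamma=S_{\rm D3}+w(a)\,\Gamma^{(1)}_8 ,
\tag{1.2}
$$

where

$$
\boxed{\;w(a)=1+10a-20a^2+\frac{240}{a}\int_0^a da'\,(a-a')^2\,\mathcal C(a')\;}
\tag{1.3}
$$

and

$$
\mathcal C(a)=\int_0^\infty\frac{t\,dt}{\sinh^2t}\Big[J_1(4\sqrt a\,t)^2-J_2(4\sqrt a\,t)^2\Big].
\tag{1.4}
$$

At weak and strong coupling, respectively,

$$
w=1+10a-20a^2+120\zeta_3a^3-1200\zeta_5a^4+11760\zeta_7a^5+\cdots,
\tag{1.5}
$$

$$
w\sim5a+\frac{60\zeta_3}{\pi^3}a^{1/2}+\frac12+\frac{225\zeta_5}{16\pi^5}a^{-1/2}+\cdots .
\tag{1.6}
$$

Take a constant Euclidean field with skew eigenvalues $F_+\pm F_-$, and let $m$ be the W-boson mass. Then (1.2) gives the Lagrangian

$$
L=\frac{F_+^2+F_-^2}{g^2}-\frac N{\pi^2}\left[\frac{F_+^2F_-^2}{m^4+4a(F_+^2+F_-^2)}+\big(16a^2+8w(a)\big)\frac{F_+^4F_-^4}{m^{12}}\right]+O(F^{10}).
\tag{1.7}
$$

Since $w/a^2\to0$, the $F^8$ coefficient tends to its Born-Infeld value $16a^2$. Thus the agreement found in [6] for $F^6$ extends, at strong coupling, to a term that is corrected at every loop order.

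We also obtain the all-loop form of the function studied in [6]:

$$
\Lambda(\bar\Psi)=c\Big[2\ln(1+\xi)-\frac{\xi}{1+\xi}\Big],\qquad \xi=\tfrac12\Big(\sqrt{1+4c\bar\Psi}-1\Big).
\tag{1.8}
$$

The on-shell input for (1.8) is due to [7]; we add only its superspace resummation.

The all-loop formula (1.3) relies on standard properties of the planar integrand, which we list in section 2 and do not reprove. One of them, the absence of Gram-determinant terms in passing from four to ten dimensions, is a customary assumption rather than a theorem. Through six loops we also verify our new identity directly on the known integrands.

Section 2 collects these inputs, and section 3 derives the identity. Section 4 evaluates the eight-derivative terms. Section 5 treats the holomorphic sector, and section 6 returns to self-duality. Appendix A contains low-order integrals, and appendix B the direct verification of the identity.

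## 2 Planar $\mathcal N=4$ SYM setup

### 2.1 The four-point amplitude

It is useful to replace the probe $U(1)$ by $U(K)$, with $K\ll N$. In a planar diagram a W-boson then runs around the boundary and carries all the external momenta. The effective action of the probe fields is therefore a single trace with a local derivative expansion.

To each face of a diagram we assign a ten-dimensional region momentum $x_i=(x_i^\mu,y_i)$ [13]. Loop faces have $y_i=0$. The four external faces have a common $y$, with $|y|=m$, and obey

$$
x_{12}^2=x_{23}^2=x_{34}^2=x_{41}^2=0,\qquad x_{13}^2=S=-s,\qquad x_{24}^2=T=-t .
$$

The colour-ordered amplitude divided by its tree value is

$$
M=1-\frac{ST}{m^4}\left[\frac a6-b\,\frac{S+T}{m^2}+\frac{A(S^2+T^2)+B\,ST}{m^4}+\cdots\right].
\tag{2.1}
$$

The four-photon amplitude is the usual $F^4$ kinematic factor times the sum of $-M/ST$ over three orderings. With $U=-S-T$, this sum is

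$$
\frac a{2m^4}+d\,\frac{S^2+T^2+U^2}{m^8}+\cdots,\qquad d=2A-\tfrac12B .
\tag{2.2}
$$

We first compute $b$ and then deduce $d$.

### 2.2 Properties of the integrand

An $L$-loop integrand is symmetrized in the loop points and integrated with the measure $\frac{(-a)^L}{L!}\prod d^4x_i/\pi^2$. We use the following properties.

**(a)** Planar amplitude integrands are rational functions with simple poles in the $x_{ij}^2$. On-shell two- and three-point functions receive no loop corrections.

**(b)** The integrand $f^{(\ell)}$ of the stress-tensor four-point correlator is symmetric in $\ell+4$ points and has conformal weight four in each [14]. It is a sum of monomials in the $x_{ij}^2$ with simple poles, and $f^{(1)}=\prod_{i<j}x_{ij}^{-2}$. For $\ell\ge2$ the poles of each monomial form a planar graph. In the sum $f^{(\ell)}$, a collision of at most $\ell+2$ points is integrable.

**(c)** The residue of $f^{(\ell)}$ on a four- or five-cycle of poles is bilinear in two planar four- or five-point integrands [14, 15]. The other points are distributed between the two factors in all ways, and the coefficients depend only on the points of the cycle. For four points,

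$$
M^2=1+2\sum_{L\ge1}\frac{(-a)^L}{L!}\int\prod_{i=5}^{L+4}\frac{d^4x_i}{\pi^2}\;S^2T^2\,x_{12}^2x_{23}^2x_{34}^2x_{41}^2\,f^{(L)} .
\tag{2.3}
$$

We use these relations for ten-dimensional points, treating the $x_{ij}^2$ as independent variables. This is the assumption mentioned in the introduction. At four points it is the all-loop prescription of [16], also adopted in [11]. We assume the same at five points.

**(d)** The cusp rule [17] and the triangle rule [14, 18] hold. For $\ell\ge1$, and with $x_{12}^2=x_{23}^2=0$ in the first equation, they read

$$
\big[x_{12}^2x_{23}^2x_{34}^2x_{41}^2x_{24}^2f^{(\ell+1)}\big]_{x_4=x_2}=2x_{13}^2\;x_{12}^2x_{23}^2f^{(\ell)},
\tag{2.4}
$$

$$
\big[x_{12}^2x_{23}^2x_{13}^2f^{(\ell+1)}\big]_{x_1=x_2=x_3}=6\,\big[x_{12}^2f^{(\ell)}\big]_{x_1=x_2}.
\tag{2.5}
$$

**(e)** Define the period $P_\ell$ by sending one point of $f^{(\ell)}$ to infinity, fixing two at unit distance, and integrating the others with $d^4x/\pi^2$. The periods are the coefficients of the integrated correlator [19], which localization determines to be (1.4) [20]:

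$$
\mathcal C(a)=-\sum_{\ell\ge1}\frac{(-a)^\ell}{\ell!}P_\ell,\qquad
P_\ell=\frac{(2\ell+1)!^2\;\zeta_{2\ell+1}}{(\ell-1)!\,\ell!\,(\ell+2)!}.
\tag{2.6}
$$

The first values are $6\zeta_3$, $300\zeta_5$ and $17640\zeta_7$.

## 3 Soft limit of the planar integrand

Let $\Box_0$ be the ten-dimensional Laplacian in $x_0$. The identity we need is

$$
\big[x_{00'}^2\,f^{(\ell+1)}(x_0,x_{0'},\dots)\big]_{x_{0'}=x_0}=-\tfrac12\,\Box_0f^{(\ell)}(x_0,\dots),\qquad \ell\ge1 .
\tag{3.1}
$$

On a monomial with $\sum_ik_i=4$, direct differentiation gives

$$
-\tfrac12\Box_0\prod_i(x_{0i}^2)^{-k_i}=2\sum_{i<j}k_ik_j\,\frac{x_{ij}^2}{x_{0i}^2x_{0j}^2}\;\prod_l(x_{0l}^2)^{-k_l}.
\tag{3.2}
$$

The single sum that would appear in $D$ dimensions is proportional to $10-D$. Both sides of (3.1) therefore have conformal weight six at $x_0$.

The terms of (3.1) with double poles in two of the $x_{0i}^2$ give the cusp rule. Its leading singularity at $x_0\to x_i$ gives the triangle rule. The identity also fixes all the less singular terms.

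### 3.1 Amplitude integrands

We first derive the analogous relation for an amplitude integrand $\mathcal A$. At fixed region momenta, the planar Feynman rules are those of a matrix model [21]. The covariant derivatives become matrices $X_M$, expanded about ${\rm diag}(x_i)$. A line between faces $i$ and $j$ is the matrix element $(i,j)$.

Let $0$ and $0'$ be loop faces. As $x_{0'}\to x_0$, only lines of type $(0,0')$ become singular. We treat the corresponding $2\times2$ block, $X=x_0\mathbf 1+\delta X$, as a background, and first sum over all other lines in a background-covariant gauge.

By planarity, the $(0,0')$ lines join the remaining pieces of a diagram into a single ring. One piece carries the external legs, and any others are self-energy insertions. By (a), these insertions are removed by the field redefinition that identifies the eigenvalues of $X$ with the region momenta. The ring is then closed by one free propagator.

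The piece with the external legs is a single-trace function of the block, regular at $\delta X=0$. For diagonal $X$ it equals $\mathcal A(x_0)+\mathcal A(x_{0'})$, where $\mathcal A$ has one loop fewer. The trace ${\rm tr}\,\delta X^M\delta X^N$ is symmetric in $M,N$, so no commutator can appear at second order. The diagonal configurations therefore fix the quadratic term:

$$
\tfrac12\,\partial_M\partial_N\mathcal A(x_0)\;{\rm tr}\,\delta X^M\delta X^N .
$$

We close it with the Feynman-gauge propagator $\delta^{MN}/x_{00'}^2$; other covariant gauges would introduce a double pole, contrary to (a). Higher Taylor terms are less singular, and so is the gaugino propagator. Hence

$$
\big[x_{00'}^2\,\mathcal A^{(L+1)}\big]_{x_{0'}=x_0}=-\tfrac12\,\Box_0\mathcal A^{(L)},\qquad L\ge1 .
\tag{3.3}
$$

The constant is independent of the process, so we may read it off from the four-point integrand. There the limit of the double boxes is the one-loop box times

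$$
\frac{2S}{x_{01}^2x_{03}^2}+\frac{2T}{x_{02}^2x_{04}^2},
$$

which is exactly (3.2).

### 3.2 The correlator integrand

Let $\mathcal D$ be the difference of the two sides of (3.1). It depends on $x_0$ and on $n=\ell+3\ge4$ other points.

Take its residue on a four- or five-cycle of these other points, and use (c). A pole in $x_{00'}^2$ occurs only when $0$ and $0'$ lie in the same factor. Applying (3.3) to that factor shows that the residue vanishes. So no monomial of $\mathcal D$ contains such a cycle of poles.

Each of the $n$ points has weight four, and $x_0$ has weight six. In any monomial, the poles among the $n$ points thus outnumber the numerators among them by $2n-3$. These poles are simple and form a planar graph. It remains to show that a planar graph with $n\ge4$ vertices and no four- or five-cycle has $E\le2n-4$ edges.

This is clear for $n=4$. A vertex of degree at most two can be deleted, so by induction we may assume that all degrees are at least three. Each face then has length three or at least six, and no two triangular faces share an edge. If $n_3$ of the $n_f$ faces are triangles, then

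$$
3n_3\le E,\qquad 3n_3+6(n_f-n_3)\le2E .
$$

It follows that $n_f\le E/2$, and Euler's formula gives $E\le2n-4$. Therefore $\mathcal D=0$, which establishes (3.1).

## 4 Evaluation of the eight-derivative terms

### 4.1 Reduction to a total derivative

Write $b=\sum_Lb_La^L$. It is the coefficient of $S^2T/m^6$ in $M$.

Since $M-1=O(T)$, the term of $M$ linear in $T$ comes from the pole of $f^{(L)}$ at $x_{24}^2=0$ in (2.3). The integral depends only on $S$ and $T$, so we may evaluate this residue at $x_4=x_2$. For $L\ge2$ we apply (2.4) and then let $x_1,x_2,x_3\to x_0=(0,y)$. This gives

$$
\frac{b_L}{m^6}=\frac{2(-1)^L}{L!}\int\prod^L\frac{d^4x_i}{\pi^2}\;\big[x_{12}^2x_{23}^2x_{13}^2f^{(L-1)}\big]_{x_1=x_2=x_3=x_0}.
\tag{4.1}
$$

The same step shows that the $ST$ term in (2.1) is one-loop exact. From appendix A,

$$
b_1=\tfrac1{60},\qquad b_2=\tfrac1{12},\qquad b_3=-\tfrac13 .
$$

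For $L\ge4$ we use (2.5) and then (3.1):

$$
\frac{b_L}{m^6}=-\frac{6(-1)^L}{L!}\int\prod^L\frac{d^4x_i}{\pi^2}\;\Box_0f^{(L-3)}(x_0,x_i).
\tag{4.2}
$$

The integral of $f^{(L-3)}$ itself diverges logarithmically when all $L$ loop points collide. Put $\rho^2=\sum_{i<j}x_{ij}^2$, summed over loop points, and define

$$
\int_{\rho>\epsilon}\prod^L\frac{d^4x_i}{\pi^2}\,f^{(L-3)}=m^{-4}\varphi(m/\epsilon).
$$

The cutoff is translation invariant and independent of $x_0$. We may therefore move $\Box_0$ outside the integral, where it reduces to the six-dimensional Laplacian in $y$:

$$
\nabla_y^2\big(m^{-4}\varphi\big)=m^{-6}\,(m\partial_m-4)\,m\partial_m\varphi .
\tag{4.3}
$$

Now $m\partial_m\varphi=-\epsilon\partial_\epsilon\varphi$ is an integral over the surface $\rho=\epsilon$. For $\epsilon\ll m$ the loop points lie close to some point $x$. The weight of $x_0$ then implies

$$
f^{(L-3)}\to\frac{1}{(x^2+m^2)^4}\,\big[x_0^8f^{(L-3)}\big]_{x_0=\infty}.
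$$

The integral over $x$ gives $1/(6m^4)$. The integral over relative positions gives $P_{L-3}\,d\rho^2/\rho^2$. Hence $m\partial_m\varphi\to P_{L-3}/3$, with corrections that vanish as powers of $\epsilon/m$.

The limit of (4.3) is thus $-\frac43P_{L-3}/m^6$. Substituting in (4.2), we obtain

$$
b=\frac a{60}+\frac{a^2}{12}-\frac{a^3}3+8\sum_{\ell\ge1}\frac{(-a)^{\ell+3}}{(\ell+3)!}P_\ell ,
\qquad\text{so that}\qquad \frac{d^3b}{da^3}=8\,\mathcal C(a)-2 .
\tag{4.4}
$$

The series converges for $|a|<1/16$. Equation (1.4) continues it to all positive $a$.

### 4.2 The four-photon coupling

We relate $d$ to $b$ by comparing derivatives on the moduli space, in the spirit of [22].

Expand the $U(K)$ action about $y\mathbf 1$, with scalar fluctuation $\Phi$, and let $S_\Delta$ be its part of dimension $\Delta$. The first correction $S_8$ is the ${\rm tr}\,F^4$ invariant, which arises only at one loop. Up to dimension twelve, the only nonlinear effect is second order in $S_8$, and it occurs at two loops. For $L\ne2$, therefore, $S_{10}$ and $S_{12}$ are first-order supersymmetric deformations. They determine $b$ and $d$, respectively.

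Only the $SO(6)$-singlet parts of these operators contribute to gluon amplitudes. Apart from the classical action and ${\rm tr}\,F^4$, every Lorentz- and $SO(6)$-invariant single-trace deformation is a full superspace integral [23, 24]. The singlet parts are thus

$$
S_{10}=\kappa(y)\int Q^{16}\,{\rm tr}\,\Phi^I\Phi^I,\qquad
S_{12}=\int Q^{16}\big[\kappa'(y)\,{\rm Str}(\Phi^I\Phi^I)^2+\mathcal O\big].
$$

Here $\mathcal O$ contains the other singlets of dimension four: the kinetic terms, the Yukawa terms and ${\rm tr}[\Phi^I,\Phi^J]^2$. It is invariant under constant shifts of $\Phi$ along $\mathbf 1$. In the Abelian theory it is quadratic in the fields, so it does not contribute to $d$. Consequently $b/m^6\propto\kappa$ and $d/m^8\propto\kappa'$, with constants independent of $L$.

The action depends only on $y\mathbf 1+\Phi$, and shifts of $\Phi$ commute with $Q$. Applying the Laplacian of such shifts to $S_{12}$ must give $\nabla_y^2S_{10}$. This means $\nabla_y^2\kappa=32\kappa'$.

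Since $\kappa\propto m^{-6}$, the coefficients $d_L$ and $b_L$ are proportional for all $L\neq2$, with a single constant. The one-loop values $d_1=1/240$ and $b_1=1/60$ fix this constant to be $1/4$. At two loops $d_2=1/24$. Therefore

$$
d=\frac b4+\frac{a^2}{48}.
\tag{4.5}
$$

Appendix A confirms (4.5) at three and four loops. The term $a^2/48$ agrees with the nonlinear relation found in [25] for $SO(6)$-invariant actions.

### 4.3 The complete eight-derivative action

Both $\Gamma$ and the supersymmetric D3-brane action [26] are deformations of one free $\mathcal N=4$ multiplet. After field redefinitions, their difference at the lowest order where it is nonzero is a linear supersymmetric invariant.

According to [24], irrelevant invariants are either full superspace integrals or descendants of $\frac12$-, $\frac14$- or $\frac18$-BPS scalar primaries. The last two types do not exist for a single free multiplet. Indeed, such a primary would be built from three chiral scalars and one gaugino. Polynomials in the scalars alone are $\frac12$-BPS, and terms with the gaugino squared are descendants.

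The $\frac12$-BPS invariants have four derivatives, and at this order the two actions agree. The next possibility is $Q^{16}h(\phi)$, with eight derivatives, where $\phi$ denotes the six scalars. Its four-photon term is proportional to $\nabla^4h$.

Suppose $\nabla^4h=0$. Then $h=h_1+\phi^2h_2$, with $h_1$ and $h_2$ harmonic. Both terms belong to short multiplets, and $Q^{16}h$ is a total derivative. So the whole invariant is determined by its four-photon term. For dilaton amplitudes a similar conclusion was reached in [27].

The four-photon amplitude of $S_{\rm D3}$ has only four derivatives. Hence (1.2) holds with

$$
w=\frac{d}{a\,d_1}=5a+\frac{60\,b}{a}.
\tag{4.6}
$$

Together with (4.4), this is (1.3).

For constant fields the one-loop Lagrangian is [28, 4]

$$
\begin{aligned}
L^{(1)}&=-\frac N{\pi^2}\int_0^\infty\frac{ds}s\,e^{-m^2s}\,\frac{(F_+^2-F_-^2)\sinh^2(sF_+)\sinh^2(sF_-)}{\sinh^2(sF_+)-\sinh^2(sF_-)}\\
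&=-\frac N{\pi^2}\left[\frac{F_+^2F_-^2}{m^4}+8\frac{F_+^4F_-^4}{m^{12}}-\frac{160}3\frac{F_+^4F_-^4(F_+^2+F_-^2)}{m^{16}}+\cdots\right].
\end{aligned}
\tag{4.7}
$$

With $H=4a/m^4$, the D3-brane Lagrangian is

$$
g^2L_{\rm D3}=H^{-1}\Big(\sqrt{\big[1+H(F_+^2+F_-^2)\big]^2-4H^2F_+^2F_-^2}-1\Big).
$$

Expanding it and adding $w$ times the second term of (4.7) gives (1.7).

### 4.4 Strong coupling

By (2.6), the sum in (4.4) equals

$$
\int_{{\rm Re}\,\ell=1/2}\frac{d\ell}{2\pi i}\,\frac{8\pi\,a^{\ell+3}}{\sin\pi\ell}\,\frac{\Gamma(2\ell+2)^2\,\zeta(2\ell+1)}{\Gamma(\ell)\Gamma(\ell+1)\Gamma(\ell+3)\Gamma(\ell+4)} .
$$

This integral converges exponentially for all $a>0$. For large $a$ we move the contour to the left. The residues at $\ell=0,-1,-\frac32,-2,-\frac52$ are

$$
\frac{a^3}3,\qquad-\frac{a^2}{12},\qquad\frac{\zeta_3a^{3/2}}{\pi^3},\qquad-\frac a{120},\qquad\frac{15\zeta_5a^{1/2}}{64\pi^5}.
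$$

The first two cancel the three- and two-loop terms of (4.4), leaving

$$
b\sim\frac{\zeta_3}{\pi^3}a^{3/2}+\frac a{120}+\frac{15\zeta_5}{64\pi^5}a^{1/2}+\cdots .
\tag{4.8}
$$

Equation (4.6) then gives (1.6).

No string theory entered this derivation, so we can use it as a test. At strong coupling $M$ should become the Veneziano factor with $\alpha'=\sqrt a/(\pi m^2)$ [11]:

$$
M\to1-\zeta_2\alpha'^2ST+\zeta_3\alpha'^3ST(S+T)-\zeta_4\alpha'^4ST\big(S^2+\tfrac14ST+T^2\big)+\cdots .
$$

This predicts $b\to\zeta_3a^{3/2}/\pi^3$ and $d\to a^2/48$. Both agree with (4.8) and (4.5).

## 5 The holomorphic sector

Let $\Gamma_{\rm int}$ be the interaction in (1.1). Following the auxiliary-field method of [29], we introduce a chiral superfield $V$. Define $\mathcal E[V,\bar V]$ as the stationary value of

$$
\Gamma_{\rm int}[W,\bar W]+{\rm Re}\int d^8z\,(W-V)^2
$$

with respect to unconstrained chiral $W$. Then

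$$
\chi\equiv V-W=\frac{\delta\Gamma_{\rm int}}{\delta W}=\frac{\delta\mathcal E}{\delta V}.
$$

The Bianchi identity and the equation of motion combine into $D^{ij}V=-\bar D^{ij}\bar\chi$ and its conjugate.

Grade each term by its number of $\bar D$'s, including those in the measure and counting a spacetime derivative as one. Every vertex of $\mathcal E$ has degree at least four. Each iteration of the equations raises the degree by at least two. Amplitudes of degree four are therefore contact terms of $\mathcal E$, evaluated on free fields.

At this degree $\chi=\bar D^4(\cdots)$ can be dropped, so $W=V$. The terms omitted from (1.1) contain $\bar D$, $\partial$ or $D^{ij}W$, and they do not contribute. Neither does $\Upsilon$, whose nontrivial terms contain $\Psi$.

Put $\bar\Theta=D^4\ln V$, so that $\bar\Psi=\bar\Theta/\bar W^2$. Varying the $c$- and $\Lambda$-terms gives

$$
\bar\chi=\bar W\big(c\bar\Psi-\bar\Psi^2\Lambda'(\bar\Psi)\big).
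\tag{5.1}
$$

In terms of $\bar V=\bar W+\bar\chi$ this becomes a series

$$
\bar\chi=\sum_{q\ge1}e_q\,\bar\Theta^q\,\bar V^{1-2q},\qquad e_1=c .
$$

Since $\bar\chi=\delta\mathcal E/\delta\bar V$, the contact amplitude $F_-^2F_+^{2q}$ is proportional to $(1-2q)e_q$. The $\mathcal N=4$ Ward identities forbid this amplitude for $q\ge2$ [7]. Hence $\bar\chi=c\bar\Theta/\bar V$.

Setting $\xi=\bar\chi/\bar W$, we find $\xi(1+\xi)=c\bar\Psi$. Equation (5.1) then gives $\Lambda'=c^2/(1+\xi)^2$, whose integral is (1.8). Its expansion is

$$
\Lambda=c^2\bar\Psi-c^3\bar\Psi^2+\tfrac53c^4\bar\Psi^3-\cdots .
$$

The first term is the two-loop result of [6]. The second is the three-loop term that [2] deduced from conjecture (ii). As only amplitudes entered the argument, $\Lambda$ is gauge independent.

## 6 Discussion

We can now say how far self-duality extends. The action $S_{\rm D3}$ is invariant under duality rotations. So is $Q^{16}h(\phi)$, because the scalars and the full measure carry no duality charge. By (1.2), planar amplitudes obey the corresponding selection rule through eight derivatives, at every coupling.

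At ten derivatives this fails, as follows from the known formula (4.7). To first order in $a$, conjecture (i) requires the interaction on free fields to be invariant under $W\to iW$. Conjecture (ii) requires the same for every phase. The transformation $W\to iW$ preserves $m$ and reverses the signs of $F_\pm^2$, and the last term in (4.7) is odd under it.

Thus neither conjecture is an identity in the 't Hooft coupling. This does not conflict with S-duality, which relates different couplings. Nor does it exclude self-duality in the limit $a\to\infty$ with $aF^2/m^4$ fixed. In that limit (1.6) shows that the correction to the Born-Infeld $F^8$ term has relative size $5/(2a)$.

Our result is not a non-renormalization theorem. It depends on the permutation symmetry of the planar integrand, and we make no claim about $1/N$ or instanton corrections. Indeed, the $D^4F^4$ coupling on a D3-brane has been argued to be unprotected [30].

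We have determined $b$ and $2A-B/2$, but not $A$ and $B$ separately. These two exact functions can replace the corresponding Padé models in [11]. The subleading terms in (4.8) are predictions for curvature corrections to the open-string amplitude. We have not compared them with the first such correction constructed there.

## Appendix A Low-order integrals

Set $m=1$. The one-loop box is

$$
\int d^4\alpha\;\delta\Big(1-\sum\alpha_r\Big)\,(1+\alpha_1\alpha_3S+\alpha_2\alpha_4T)^{-2},
$$

which gives the first row of table 1.

At higher loops we map each loop point to a unit vector $n_i\in S^4$ and use

$$
d\mu_i=\frac{d^4x_i}{\pi^2(1+x_i^2)^4},\qquad \sigma_{ij}=\frac{x_{ij}^2}{(1+x_i^2)(1+x_j^2)}=\frac{1-n_i\cdot n_j}2 .
$$

The total volume is $1/6$. On harmonics of degree $l$, the kernel $1/\sigma$ has eigenvalue $1/[(l+1)(l+2)]$ and multiplicity $(l+1)(l+2)(2l+3)/6$. A single link therefore integrates to $1/12$, a two-link chain to $1/24$, and a triangle to $1/6$.

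External points are described by five-vectors $v_r$, through

$$
x_{ri}^2=(1+x_i^2)\Big(\sqrt{1+v_r^2}-v_r\cdot n_i\Big).
$$

Choose $v_2=0$. To the order needed,

$$
v_1^2=v_3^2=0,\qquad v_4^2=2v_1\cdot v_4=2v_3\cdot v_4=T,\qquad 2v_1\cdot v_3=-S .
$$

Consider an integral with prefactor $S^2T$ that contains $\prod(x_{ri}^2)^{-k_{ri}}$. Expanding to second order in $v_r$ and averaging over $SO(5)$ multiplies its leading integrand by

$$
1+\frac T{10}-\frac{2S}5-\frac25\sum_{i<j}\sigma_{ij}\,u_i\cdot u_j,\qquad u_i=\sum_rk_{ri}v_r .
\tag{A.1}
$$

For the double box $u_1\cdot u_2=T-S$, and the result is $S^2T\big(\frac1{12}-\frac S{45}-\frac T{360}\big)$. At three loops the ladder gives $S^3T/24$. The tennis court, which is counted twice, gives $S^2T\big(\frac16-\frac S{24}\big)$. Adding $S\leftrightarrow T$ yields the second and third rows.

As a further check we use the four-loop integrand of [31]. Three integrals on $S^4$ occur:

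- The four-cycle is $C=(\zeta_3-1)/3$, from the eigenvalues.
- The four-cycle with one diagonal is $Z=\zeta_3/3$, because the convolution of $1/\sigma$ with itself is $-\ln\sigma/(1-\sigma)$.
- The same graph with a numerator on the other diagonal is $Y=\zeta_3/6-1/12$. This follows from invariance under a common shift of the $v_r$, which gives $3Z=C+4Y+\frac23$.

The terms with prefactor $S^2T$ total $6Z$ at leading order. Their sum over pairs in (A.1) integrates to $-S(3Y+2C+\frac12)+T(\frac23-2Y)$. The other terms give $(S^3T+ST^3)(Y+\frac16)-S^2T^2C$. Together they yield the last row.

| $L$ | $b_L$ | $A_L$ | $B_L$ | $d_L$ |
|---|---|---|---|---|
| 1 | $1/60$ | $1/420$ | $1/840$ | $1/240$ |
| 2 | $1/12$ | $1/45$ | $1/180$ | $1/24$ |
| 3 | $-1/3$ | $-1/24$ | $0$ | $-1/12$ |
| 4 | $2\zeta_3$ | $\zeta_3/6+1/12$ | $(1-\zeta_3)/3$ | $\zeta_3/2$ |

*Table 1: Low-energy coefficients. The last row agrees with (4.4) and (4.5).*

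## Appendix B Direct verification of the identity

We verify (3.1) for $\ell\le3$, which is what (4.2) requires through six loops.

A monomial on either side is specified by its graph $G'$ on the points other than $x_0$, since the weights fix the rest. On the left we delete the two ends of an edge of an integrand graph $G$. On the right, by (3.2), we delete one vertex and multiply by $x_{ij}^2$ for a pair $i,j$.

If $p$ equivalent choices lead to $G'$, its coefficient is $2p\,|{\rm Aut}\,G'|/|{\rm Aut}\,G|$. On the right this is multiplied by $k_ik_j$. In every case below $p\,|{\rm Aut}\,G'|=|{\rm Aut}\,G|$, so only the graphs and their signs need comparing.

The integrands are those of [14]. The graph of $f^{(2)}$ is the octahedron. That of $f^{(3)}$ is the pentagonal bipyramid with a numerator between its apexes. Finally $f^{(4)}=G_1+G_2-G_3$, where:

- $G_1$ is the hexagonal bipyramid with a squared numerator between its apexes.
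- $G_2$ has edges $p_iq_j$, $u_ip_j$, $v_iq_j$, $u_iq_i$, $v_ip_i$, $u_1u_2$ and $v_1v_2$, with $i,j=1,2$, and numerators $p_1p_2$ and $q_1q_2$.
- $G_3$ is the square antiprism.

Their automorphism groups have orders 24, 8 and 16.

For $\ell=1$ both sides give the four-cycle with one diagonal.

For $\ell=2$ both sides give two graphs. One is a hub joined to a four-point path. The other is a four-spoke wheel with a numerator across its rim.

For $\ell=3$ the comparison is in table 2.

| $G'$ | Right side: deleted vertex; pair | Left side: deleted edge |
|---|---|---|
| Hub joined to a five-point path | apex; adjacent rim points | $G_1$, apex to rim |
| Five-spoke wheel with a numerator on a chord | apex; non-adjacent rim points | $G_2$, $u_1q_1$ |
| Five-spoke wheel minus a spoke (negative sign) | apex; other apex and a rim point | $G_3$, side of a square |
| Two hubs joined to a four-point path, squared numerator between hubs | rim point; both apexes | $G_1$, rim edge |
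| Same poles, one numerator between hubs and one between path ends | rim point; its rim neighbours | $G_2$, $u_1u_2$ |
| Same poles less one hub-to-end edge, one numerator between hubs | rim point; apex and rim neighbour | $G_2$, $u_1p_1$ |
| Zigzag strip of four triangles | absent | $G_2$, $p_1q_1$, cancelled by a lateral edge of $G_3$ |

*Table 2: The two sides of (3.1) for $\ell=3$.*

## References

[1] F. Gonzalez-Rey, B. Kulik, I. Y. Park and M. Roček, hep-th/9810152.

[2] S. M. Kuzenko and S. Theisen, hep-th/0001068.

[3] S. M. Kuzenko, arXiv:2106.07173.

[4] I. L. Buchbinder, S. M. Kuzenko and A. A. Tseytlin, hep-th/9911221.

[5] M. Dine and N. Seiberg, hep-th/9705057.

[6] S. M. Kuzenko, hep-th/0410128.

[7] W.-M. Chen, Y.-t. Huang and C. Wen, arXiv:1505.07093.

[8] I. L. Buchbinder, A. Yu. Petrov and A. A. Tseytlin, hep-th/0110173.

[9] M. Bianchi, J. F. Morales and C. Wen, arXiv:1508.00554.

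[10] S. Caron-Huot and J. M. Henn, arXiv:1404.2922; R. Brüser, S. Caron-Huot and J. M. Henn, arXiv:1802.02524.

[11] L. F. Alday, E. Armanini, K. Häring and A. Zhiboedov, arXiv:2510.19909.

[12] B. Fernandes, V. Gonçalves and S. Komatsu, arXiv:2612.35403.

[13] L. F. Alday, J. M. Henn, J. Plefka and T. Schuster, arXiv:0908.0684.

[14] B. Eden, P. Heslop, G. P. Korchemsky and E. Sokatchev, arXiv:1108.3557 and arXiv:1201.5329.

[15] R. G. Ambrosio, B. Eden, T. Goddard, P. Heslop and C. Taylor, arXiv:1312.1163.

[16] S. Caron-Huot and F. Coronado, arXiv:2106.03892.

[17] S. He, C. Shi, Y. Tang and Y.-Q. Zhang, arXiv:2410.09859.

[18] J. L. Bourjaily, P. Heslop and V.-V. Tran, arXiv:1609.00007.

[19] C. Wen and S.-Q. Zhang, arXiv:2203.01890.

[20] D. J. Binder, S. M. Chester, S. S. Pufu and Y. Wang, arXiv:1902.06263; D. Dorigoni, M. B. Green and C. Wen, arXiv:2102.09537.

[21] D. J. Gross and Y. Kitazawa, Nucl. Phys. B206 (1982) 440.

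[22] Y.-H. Lin, S.-H. Shao, Y. Wang and X. Yin, arXiv:1503.02077.

[23] M. Movshev and A. Schwarz, arXiv:0910.0620; C.-M. Chang, Y.-H. Lin, Y. Wang and X. Yin, arXiv:1403.0545.

[24] C. Córdova, T. T. Dumitrescu and K. Intriligator, arXiv:1602.01217.

[25] H. Elvang, A. Herderschee and R. Morales, arXiv:2601.11705.

[26] R. R. Metsaev and A. A. Tseytlin, hep-th/9806095.

[27] M. Bianchi, A. L. Guerrieri, Y.-t. Huang, C.-J. Lee and C. Wen, arXiv:1605.08697.

[28] E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B227 (1983) 252.

[29] E. A. Ivanov and B. M. Zupnik, hep-th/0303192; S. M. Kuzenko, arXiv:1301.5194.

[30] J. Scheinpflug, Y. Wang and X. Yin, arXiv:2602.21281.

[31] Z. Bern, M. Czakon, L. J. Dixon, D. A. Kosower and V. A. Smirnov, hep-th/0610248.
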